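# Zeta-determinants of Dirac Laplacians beyond the smooth Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the zeta-determinants of a Dirac Laplacian under any two self-adjoint elliptic pseudodifferential boundary conditions, local or not. We assume neither a product structure nor invertibility. The ratio is a regularized boundary determinant times an explicit local factor. For non-smooth boundary conditions we find the largest Schatten class on which the formula holds without the local factor. In the product case we show that it holds exactly on the Hilbert–Schmidt Grassmannian.

## 1. Introduction

### Setting

Let $M$ be a compact Riemannian manifold of dimension $n+1\ge2$, each component of which has non-empty boundary. Put $Y=\partial M$. Let $D$ be a formally self-adjoint operator of Dirac type on a Hermitian bundle $E$, and let $\mathcal H=L^2(Y;E)$. Let $u\le0$ be the geodesic normal coordinate. After a unitary trivialization in the $u$-direction,
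$$D=G(\partial_u+B_u),\qquad G^*=G^{-1}=-G,$$
near $Y$, with $G$ independent of $u$. The operator $B=\frac12(B_0+B_0^*)$ is of Dirac type, anticommutes with $G$, and has the same principal symbol as $B_0$. The *product case* is the case where $B_u=B$ near $Y$. Let $\Pi_<$ and $\Pi_0$ be the negative and null spectral projections of $B$.

Write $\gamma$ for restriction to $Y$, and put
$$\mathcal D=\{\phi\in L^2: D\phi\in L^2,\ \gamma\phi\in\mathcal H\},\qquad \Lambda=\gamma(\mathcal D\cap\ker D).$$
The *Calderón projection* $C$ is the orthogonal projection of $\mathcal H$ onto $\Lambda$. Operators on $\Lambda$ are extended by zero to $\mathcal H$. We write $\Psi^k$ for the classical pseudodifferential operators of integer order $\le k$ on $E|_Y$, and $\mathfrak S_p$ for the Schatten classes, with norms $\|\cdot\|_p$.

An orthogonal projection $P$ on $\mathcal H$ is *admissible* if
$$GPG^*=1-P\qquad\text{and}\qquad S_P:=CPC|_\Lambda\ \text{ is Fredholm}.$$
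The admissible $P\in\Psi^0$ are exactly the self-adjoint boundary conditions that are well posed in Seeley's sense. For any admissible $P$, the restriction $D_P$ of $D$ to $\{\phi\in\mathcal D:P\gamma\phi=0\}$ is self-adjoint with discrete spectrum (§2).

Let $V=\ker S_P=\Lambda\cap\ker P$, and let $S_P'$ be $S_P$ plus the projection onto $V$. Let $\mathcal G_P=\det(\langle\phi_i,\phi_j\rangle_{L^2(M)})$, where $\phi_i\in\ker D_P$ and the $\gamma\phi_i$ form an orthonormal basis of $V$. If $V=0$, then $\mathcal G_P=1$. For large $\operatorname{Re}s$ put
$$\zeta_P(s)=\sum_{0\ne\lambda\in\operatorname{spec}D_P}|\lambda|^{-2s},\qquad Z_P(s)=\zeta_P(s)+\dim\ker D_P-\zeta_C(s).$$
For admissible $P\in\Psi^0$, Grubb [G2, Cor. 5.3] proved that $\zeta_P$ is regular at $0$. So $\operatorname{Det}'D_P^2=e^{-\zeta_P'(0)}$ is defined, and $\operatorname{Det}'D_P^2/\operatorname{Det}D_C^2=e^{-Z_P'(0)}$.

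### Known results

Let $\sigma$ be a unitary involution of $\ker B$ anticommuting with $G$, and put $P_\sigma=\Pi_<+\frac12(1-\sigma)\Pi_0$. For invertible problems in the product case, Lee [L1] and Park–Wojciechowski [PW] proved
$$\frac{\operatorname{Det}D^2_{P_{\sigma_1}}}{\operatorname{Det}D^2_{P_{\sigma_2}}}=\frac{\det(\sigma_M-\sigma_1)}{\det(\sigma_M-\sigma_2)},\tag{1}$$
where $\sigma_M$ is the scattering matrix at energy zero.

The best general result I know concerns the *smooth Grassmannian*, where $P-C$ is smoothing:
$$\frac{\operatorname{Det}'D_P^2}{\operatorname{Det}D_C^2}=\mathcal G_P^2\,\det S_P'.\tag{2}$$
For invertible problems this is due to Scott–Wojciechowski [SW] and Scott [Sc, Theorem A]. Scott also treats non-self-adjoint conditions. Kernels were included, in the product case, by Loya–Park [LP] and Lee [L2]; see [HL, Theorem 2.1].

Outside the smooth Grassmannian, Huang–Lee [HL, Theorem 2.4] treat the product case when $S_P-\frac12$ is trace class. They assume that the constant terms of certain asymptotic expansions vanish. Reductions of determinants to the boundary for differential boundary conditions go back to Forman [F] and Burghelea–Friedlander–Kappeler [BFK].

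### New results

Put
$$b=C(|B|+\Pi_0)C+(1-C)(|B|+\Pi_0)(1-C).$$
This positive invertible element of $\Psi^1$ has principal symbol $|\xi|$ and commutes with $C$ and $G$. For $X\in\Psi^0$, the Wodzicki residue and the weighted trace are given by
$$\operatorname{Tr}(Xb^{-z})=z^{-1}\operatorname{res}X+\operatorname{Tr}_bX+O(z).$$

**Theorem A.** *For every $D$ and every admissible $P\in\Psi^0$, we have $Z_P(0)=-\frac12\operatorname{res}\log S_P'$ and*
$$\frac{\operatorname{Det}'D_P^2}{\operatorname{Det}D_C^2}=\mathcal G_P^2\,\exp\big(\operatorname{Tr}_b\log S_P'-a(P)\big),\tag{3}$$
*where*
$$a(P)=\int_0^1\log\frac{1-v^2}{2v}\;\frac{d}{dv}\operatorname{res}X_P(v)\,dv .$$
*The operators $X_P(v)\in\Psi^0$ are given by the finite algebraic recursion (13)–(14). The number $a(P)$ is the integral over $Y$ of a density determined locally by $D$ and by the symbol of $P$ modulo order $-n-1$.*

For non-smooth $P$ we read the derivative at $s=0$ from the right. We say that *the comparison formula holds for $P$* if $Z_P$ extends holomorphically to $\operatorname{Re}s>0$ and
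$$Z_P(s)=-s\log\big(\mathcal G_P^2\det S_P'\big)+o(s)\qquad(s\downarrow0).$$
If $Z_P$ is regular at $0$, this gives (2).

**Theorem B.** *Let $p_n=2$ for $n\le2$, and $p_n=n/(n-1)$ for $n\ge3$.*

1. *For every $D$, the comparison formula holds for all admissible $P$ with $P-C\in\mathfrak S_{p_n}$.*
2. *In no dimension can $p_n$ be increased. For $n\ge3$ there are $D$ and $P\in\Psi^0$, with $P-C\in\mathfrak S_p$ for all $p>p_n$, such that the two sides of (2) are defined and unequal.*

**Theorem C.** *In the product case, in any dimension, the following are equivalent for admissible $P$:*

1. *$P-C$ is Hilbert–Schmidt;*
2. *the comparison formula holds for $P$;*
3. *$Z_P$ extends holomorphically to $\operatorname{Re}s>0$ and is $O(s)$ as $s\downarrow0$.*

In §8 we deduce that (1) holds without a product structure. We also obtain a gluing formula without a product structure.

The proofs use the Weyl function of extension theory [BHS]. They also use the principle, taken from [F], [BFK] and [Sc], that a relative determinant is a constant term at large spectral parameter.

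## 2. Boundary conditions and the Weyl function

We use the following standard facts. See [BW], [BLZ], [G1] for (F1)–(F3), and [KV] for the traces in (F4).

- **(F1)** The map $\gamma$ is continuous from $\{\psi\in L^2:D\psi\in L^2\}$ to $H^{-1/2}(Y)$. For such $\psi$ and for $\phi\in H^1$, we have $\langle D\phi,\psi\rangle-\langle\phi,D\psi\rangle=\langle G\gamma\phi,\gamma\psi\rangle$.
- **(F2)** $\Lambda$ is closed and $G\Lambda=\Lambda^\perp$. The map $\gamma:\mathcal D\cap\ker D\to\Lambda$ is bijective, and its inverse $K$ is bounded into $H^{1/2}(M)$. We have $C-\Pi_<\in\Psi^{-1}$, and the complete symbol of $C$ is locally determined by $D$. In the product case $C-\Pi_<$ is smoothing.
- **(F3)** For admissible $P\in\Psi^0$, $D_P$ is the usual self-adjoint realization, with domain in $H^1$. The operator $D_C$ is invertible.
- **(F4)** $\Psi^0$ is a Fréchet algebra with smooth inversion, stable under holomorphic functional calculus. If $X(z)\in\Psi^0$ is holomorphic, then $\operatorname{Tr}(X(z)b^{-z})$ continues meromorphically with at most simple poles.

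Put $N=n+2$ and $A=D_C^{-1}$, and regard $K$ as a map into $L^2(M;E)$. By Sobolev embedding, $A\in\mathfrak S_N$ and $K\in\mathfrak S_{2N}$. Fix an orthonormal basis $e_j$ of $\Lambda$ with $be_j=\beta_je_j$ and $\beta_j$ nondecreasing. By Weyl's law, $\beta_j\asymp j^{1/n}$.

Put $\Gamma_0=C\gamma$ and $\Gamma_1=CG\gamma$, so that $\gamma=\Gamma_0-G\Gamma_1$. Every $\phi\in\mathcal D$ is uniquely $Af+Kx$ with $f\in L^2$ and $x\in\Lambda$. By (F1),
$$D\phi=f,\qquad\Gamma_0\phi=x,\qquad\Gamma_1\phi=K^*f.\tag{4}$$

The condition $GPG^*=1-P$ says that $\{(y,x):x-Gy\in\ker P\}$ is a self-adjoint linear relation in $\Lambda$. Its multivalued part is $V$. Hence
$$\ker P=V\oplus\{hy-Gy:y\in\operatorname{dom}h\}$$
for a self-adjoint operator $h$ in $\Lambda\ominus V$. Identify $(x,x')\in\Lambda^2$ with $x+Gx'\in\mathcal H$. On $(\Lambda\ominus V)^2$ we then have
$$P=\frac1{1+h^2}\begin{pmatrix}1&h\\h&h^2\end{pmatrix},\qquad P-C=\frac h{1+h^2}\begin{pmatrix}-h&1\\1&h\end{pmatrix}.$$
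So $P$ is admissible exactly when $\dim V<\infty$ and $h$ is bounded. In that case extend $h$ by zero on $V$. Then
$$S_P'=(1+h^2)^{-1},\qquad h=-CGPC\,(S_P')^{-1},\qquad P-C\in\mathfrak S_p\iff h\in\mathfrak S_p.\tag{5}$$
If $P\in\Psi^0$, then $S_P+1-C$ is elliptic. Hence $V$ consists of smooth sections and $h\in\Psi^0$.

For any bounded self-adjoint $h$ on $\Lambda$, let $D_h$ be the realization with boundary condition $\Gamma_0\phi=h\Gamma_1\phi$. This is the case $V=0$, and we write $Z_h$ for the corresponding $Z_P$. By (4),
$$D_h^{-1}=T_h:=A+KhK^*\in\mathfrak S_N .$$
So $D_h$ is self-adjoint.

For general $V$, let $\Pi$ be the orthogonal projection onto $KV$, and put $T'=(1-\Pi)T_h(1-\Pi)$. By (4), $\operatorname{dom}D_P=T_h((KV)^\perp)+KV$. Thus $D_P$ is zero on $KV$ and is the inverse of $T'$ on $(KV)^\perp$. In particular it is self-adjoint with discrete spectrum.

For $\mu\in\mathbb R$ define the Weyl functions
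$$Q_h(\mu)=i\mu K^*(1-i\mu T_h)^{-1}K,\qquad Q=Q_0 .$$
By (4), $\psi=(1-i\mu T_h)^{-1}Kx$ is the unique solution in $\mathcal D$ of
$$D\psi=i\mu\psi,\qquad(\Gamma_0-h\Gamma_1)\psi=x,\tag{6}$$
and $\Gamma_1\psi=Q_h(\mu)x$. Also $\Gamma_1\psi=Q\Gamma_0\psi$, so $(1-hQ)\Gamma_0\psi=x$. Since $Q$ is compact, $1-hQ$ is therefore invertible, and $Q_h=Q(1-hQ)^{-1}$.

## 3. A Mellin transform

For functions on $[0,\infty)$, write $f\equiv g$ if $f-g$ is an even polynomial of degree at most $2N-2$. These polynomials form a finite-dimensional space, so *the relation $\equiv$ is preserved under pointwise limits*.

Call a measurable $f$ *tame* if $f\equiv\tilde f$ for some $\tilde f$ with $|\tilde f(\mu)|\le c\min(\mu^{2N},\mu^{2N-2})$. This $\tilde f$ is unique. A smooth even function of at most quadratic growth is tame, and $\tilde f$ is its Taylor remainder. For tame $f$ put
$$\mathcal Zf(s)=\frac{2s\sin\pi s}{\pi}\int_0^\infty\mu^{-2s-1}\tilde f(\mu)\,d\mu,\qquad N-1<\operatorname{Re}s<N.$$
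Split the integral at $1$ and integrate the polynomial $f-\tilde f$ explicitly over $[1,\infty)$. This gives
$$\mathcal Zf(s)=\frac{2s\sin\pi s}{\pi}\int_1^\infty\mu^{-2s-1}f(\mu)\,d\mu-sf(0)+s^2k_f(s),\tag{7}$$
with $k_f$ holomorphic for $\operatorname{Re}s<N$. The next lemma follows at once.

**Lemma 1.** *Let $f$ be tame, with $f(\mu)=-2d\log\mu+f_\infty+o(1)$ as $\mu\to\infty$. Then $\mathcal Zf$ is holomorphic for $0<\operatorname{Re}s<N$, and*
$$\mathcal Zf(s)=-d+s(f_\infty-f(0))+o(s)\qquad(s\downarrow0).$$
*If the error $o(1)$ is $O(1/\mu)$, then $\mathcal Zf$ is holomorphic for $-\frac12<\operatorname{Re}s<N$.*

Suppose the $g_j$ are tame with a common constant $c$, and $t_j>0$ satisfy $\sum t_j^N<\infty$. Fubini's theorem gives
$$\mathcal Z\Big[\sum_j\tilde g_j(t_j\,\cdot)\Big](s)=\sum_jt_j^{2s}\,\mathcal Zg_j(s).\tag{8}$$

Let $g(\mu)=\log(1+\mu^2)$. Euler's beta integral gives $\mathcal Zg=1$. For self-adjoint $T\in\mathfrak S_N$ put
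$$\ell_T(\mu)=\operatorname{Tr}\tilde g(\mu T)=\log{\det}_N(1+\mu^2T^2),$$
where $\det_N$ is the regularized determinant [Si, Ch. 9]. This depends continuously on $T\in\mathfrak S_N$. By (8), $\mathcal Z\ell_T(s)=\operatorname{Tr}|T|^{2s}$. If $T_1-T_2$ has finite rank, the regularizing factors contribute only a polynomial, so
$$\ell_{T_1}-\ell_{T_2}\equiv\log\big|\det\big((1-i\mu T_1)(1-i\mu T_2)^{-1}\big)\big|^2.\tag{9}$$

Put $L_h=\ell_{T_h}-\ell_A$. Then $Z_h=\mathcal ZL_h$, and (9) gives
$$L_h\equiv\log|\det(1-hQ)|^2\qquad\text{if $h$ has finite rank.}\tag{10}$$
For general $h$, let $h_k$ be its compression to the span of $e_1,\dots,e_k$. Then $h_k\to h$ strongly, so $Kh_kK^*\to KhK^*$ in $\mathfrak S_N$. Hence $L_{h_k}\to L_h$ pointwise.

## 4. The leading term of the Weyl function

Put $J=1-2C$ and $W_u=B_u-Jb$. By (F2), $W_0\in\Psi^0$. In the product case $W_u=W_0$ is smoothing. For $v\in[-1,1]$ put
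$$\kappa=\frac{1-v^2}{1+v^2},\qquad\Sigma=\kappa J+\frac{2v}{1+v^2}\,iG.$$
The operators $J$ and $iG$ are anticommuting self-adjoint involutions. So $\Sigma$ is a self-adjoint involution, and a direct check gives
$$\ker(1+\Sigma)=(1-ivG)\Lambda,\qquad\ker(1-\Sigma)=(G-iv)\Lambda.\tag{11}$$
If $\beta>0$, $\omega=\sqrt{\beta^2+\mu^2}$ and $v=\mu/(\beta+\omega)$, then
$$\kappa=\beta/\omega,\qquad \beta J+i\mu G=\omega\Sigma.\tag{12}$$

Put $\langle\mu\rangle=1+|\mu|$, and define operators on $\Lambda$ by
$$\Omega=\sqrt{b^2+\mu^2},\qquad r=\mu(b+\Omega)^{-1},\qquad R(\mu)=Q(\mu)-ir .$$

**Lemma 2.** *We have $\|R(\mu)\|=O(\langle\mu\rangle^{-1})$ and $\|R(\mu)\|_{\max(2,n)}=O(1)$. In the product case, $\|R(\mu)\|_1=O(\langle\mu\rangle^{-1})$.*

*Proof.* Let $\chi(u)$ be a cutoff supported in the collar and equal to $1$ near $u=0$. For $x\in\Lambda$ put $\Phi_\mu x=\chi\,(1-iGr)e^{u\Omega}x$. Then $\Gamma_0\Phi_\mu=1$ and $\Gamma_1\Phi_\mu=ir$. By (11) and (12),
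$$\Xi_\mu:=(D-i\mu)\Phi_\mu=G(\chi'+\chi W_u)(1-iGr)e^{u\Omega}.$$
We have $\|W_uf\|\le c(\|f\|+|u|\,\|bf\|)$ and $0\le\partial_\mu r\le\Omega^{-1}$. Integration in $u$ gives
$$\|\Phi_\mu x\|+\|\Xi_\mu x\|\le c\|\Omega^{-1/2}x\|,\qquad\|\partial_\mu\Phi_\mu x\|+\|\partial_\mu\Xi_\mu x\|\le c\|\Omega^{-3/2}x\|.$$
By uniqueness in (6),
$$(1-i\mu A)^{-1}K=\Phi_\mu-(D_C-i\mu)^{-1}\Xi_\mu .$$
Applying $\Gamma_1=K^*D$ gives $R=-K^*(1-i\mu A)^{-1}\Xi_\mu$. Now insert the adjoint of the displayed identity at $-\mu$:
$$R(\mu)=-\Phi_{-\mu}^*\Xi_\mu+\Xi_{-\mu}^*(D_C-i\mu)^{-1}\Xi_\mu=:R_1(\mu)+R_2(\mu).$$
It follows that $\|R\|_p\le c\|\Omega^{-1}\|_p$ for $n<p\le\infty$. By Weyl's law, $\|\Omega^{-1}\|_p=O(\langle\mu\rangle^{n/p-1})$. This proves the operator norm bound, and the $\mathfrak S_2$ bound when $n=1$.

Let $n\ge2$, and define $\alpha$ by $\frac1\alpha=\frac1{n+1}+\frac1{n+2}$. Then $n/2<\alpha<n$. Hölder's inequality gives
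$$\|R_2\|_\alpha\le c\|b^{-1}\|_{n+1}\|A\|_{n+2},\qquad\|\partial_\mu R_1\|_\alpha\le c\|\Omega^{-1}\|_{2\alpha}^2=O(\langle\mu\rangle^{n/\alpha-2}).$$
Since $R(0)=0$, integration yields $\|R\|_\alpha=O(\langle\mu\rangle^{n/\alpha-1})$. Hence $\|R\|_n^n\le\|R\|^{n-\alpha}\|R\|_\alpha^\alpha=O(1)$.

In the product case $W_u$ is smoothing, and $\chi'$ vanishes near $0$. So $\|\Xi_\mu x\|\le c\|b^{-n-1}\Omega^{-1/2}x\|$. Thus $\|\Xi_\mu\|_1=O(\langle\mu\rangle^{-1/2})$, which gives the last claim. ∎

For $\mu\ge0$ put $h_\mu=r^{1/2}hr^{1/2}$. This operator is self-adjoint, and
$$(1-ihr)^{-1}=1+ihr^{1/2}(1-ih_\mu)^{-1}r^{1/2}.$$
So $\|(1-ihr)^{-1}\|\le1+\|h\|$. By Lemma 2, $(1-hQ)^{-1}$ stays bounded as $\mu\to\infty$. Also $r\to1$ strongly, and $0\le1-r\le b/\mu$.

The next lemma reduces all three theorems to the case $V=0$.

**Lemma 3.** *Let $P$ be admissible, with data $(V,h)$. Then $Z_P-Z_h$ is holomorphic for $\operatorname{Re}s>0$ and equals $-2s\log\mathcal G_P+o(s)$ as $s\downarrow0$. If $V$ consists of smooth sections, it is holomorphic for $\operatorname{Re}s>-\frac12$.*

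*Proof.* Let $x_1,\dots,x_d$ be an orthonormal basis of $V$. The operator $T'-T_h$ has finite rank. The Schur complement formula gives
$$\det\big((1-i\mu T')(1-i\mu T_h)^{-1}\big)=\det\big(\Pi(1-i\mu T_h)^{-1}|_{KV}\big)=\frac{\det(\langle Q_hx_i,x_j\rangle)}{(i\mu)^d\,\mathcal G_P}.$$
For $x\in V$ we have $hx=0$, so $(1-hQ)x=x-h(Q-i)x$. Hence $Q_hx=ix+O(\|(Q-i)x\|)$ as $\mu\to\infty$. The error is $o(1)$, and it is $O(1/\mu)$ if $x$ is smooth.

For the pair $T',T_h$, the right side of (9) therefore vanishes at $0$ and equals $-2d\log\mu-2\log\mathcal G_P$ at infinity, up to such an error. Apply Lemma 1. ∎

## 5. Proof of Theorem A

Let $P\in\Psi^0$ be admissible, so that $h\in\Psi^0$.

### The recursion

Let $B_u\sim B_0+\sum_{l\ge1}u^lB^{(l)}$ be the Taylor series at $u=0$. For polynomials $U(y)$ with coefficients in $\Psi^0C$, define
$$\mathcal L_1U=J[b,U]+W_0U+\kappa yB^{(1)}Ub^{-1},\qquad\mathcal L_lU=\kappa y^lB^{(l)}Ub^{-1}\quad(l\ge2).$$
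These are polynomials of the same kind, because $b$ has scalar principal symbol. For $t\in[0,1]$ and $v\in[-1,1]$, define polynomials $U_0,U_1,\dots$ by
$$(\partial_y+1+\Sigma)U_k=-\sum_{l=1}^k\mathcal L_lU_{k-l},\qquad(C-thCG)\,U_k(0)=\delta_{k0}\,C.\tag{13}$$

This system has a unique solution. On the two eigenspaces of $\Sigma$, the operator on the left is $\partial_y+2$ or $\partial_y$. On polynomials, the first is bijective and the second is surjective. By (11), the remaining freedom is a constant $(1-ivG)X$ with $X\in C\Psi^0C$. The boundary condition determines $X$, because
$$(C-thCG)(1-ivG)X=(1-itvh)X$$
and $1-itvh$ is invertible. By (F4), the coefficients of $U_k$ are smooth in $(t,v)$.

Put $q_k(t,v)=CGU_k(0)$, and define
$$X_P(v)=-\sum_{k=0}^n\kappa^k\int_0^1h\,\big(q_k(t,v)+q_k(t,-v)\big)\,dt\;b^{-k}.\tag{14}$$
This is a smooth even function $[-1,1]\to C\Psi^0C$. Since $q_0=iv(1-itvh)^{-1}$, the term with $k=0$ is $\log(1+v^2h^2)$. Since $\kappa=0$ at $v=1$,
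$$X_P(1)=\log(1+h^2)=-\log S_P'.$$

All operations in (5), (13) and (14) descend to complete symbols modulo order $-n-1$, where they are local. The residue is the integral of a density built from the symbol of degree $-n$. Together with (F2), this proves the locality assertion of Theorem A.

### A uniform expansion

**Lemma 4.** *Let $\omega_j=(\beta_j^2+\mu^2)^{1/2}$ and $v_j=\mu/(\beta_j+\omega_j)$. Uniformly in $j$, $\mu\in\mathbb R$ and $t\in[0,1]$,*
$$Q_{th}(\mu)e_j=\sum_{k=0}^n\omega_j^{-k}q_k(t,v_j)e_j+O(\omega_j^{-n-1})\quad\text{in }\mathcal H .$$

*Proof.* Write $\beta,\omega,v$ for $\beta_j,\omega_j,v_j$, and put $y=\omega u\le0$. For a polynomial $U$ as above,
$$bUe_j=\beta Ue_j+[b,U]e_j,\qquad u^lB^{(l)}Ue_j=\omega^{1-l}\kappa y^lB^{(l)}Ub^{-1}e_j .$$
Also $\|Ue_j\|_{H^1}$ is at most $\beta$ times a polynomial in $|y|$. So (12) and Taylor's theorem give
$$(\partial_u+B_u+i\mu G)\,e^yUe_j=\omega e^y\Big[(\partial_y+1+\Sigma)U+\sum_{l=1}^{n+1}\omega^{-l}\mathcal L_lU\Big]e_j+O(\omega^{-n-1}e^{y/2}).$$
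The operator on the left is $G^{-1}(D-i\mu)$. Put
$$\phi=\chi(u)\,e^y\sum_{k=0}^{n+1}\omega^{-k}U_k(y)e_j.$$
By (13), the coefficients of $\omega,1,\dots,\omega^{-n}$ in $(D-i\mu)\phi$ cancel. The term containing $\chi'$ is exponentially small in $\omega$. Hence
$$\|(D-i\mu)\phi\|=O(\omega^{-n-1}),\qquad(\Gamma_0-th\Gamma_1)\phi=e_j.$$
The constants are uniform because $(t,v)$ ranges over a compact set and $\omega\ge\beta_1>0$.

Let $\psi$ solve (6) for $th$ and $e_j$. Then $\phi-\psi$ lies in the domain of the self-adjoint operator $D_{th}$. By (4),
$$\|\Gamma_1(\phi-\psi)\|\le\|K\|\,\|D_{th}(\phi-\psi)\|\le\|K\|\,\|(D_{th}-i\mu)(\phi-\psi)\|=O(\omega^{-n-1}).$$
Finally, $\Gamma_1\psi=Q_{th}e_j$ and $\Gamma_1\phi=\sum_{k\le n+1}\omega^{-k}q_ke_j$. ∎

### End of the proof

The derivative formula for $\det_N$ gives $\frac d{dt}\ell_{T_{th}}(\mu)=\operatorname{Tr}\big(\mu\tilde g'(\mu T_{th})KhK^*\big)$. Put
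$$F(\mu)=\int_0^1hK^*\,\mu g'(\mu T_{th})\,K\,dt=-\int_0^1h\big(Q_{th}(\mu)+Q_{th}(-\mu)\big)\,dt,$$
and let $f_j(\mu)=\langle F(\mu)e_j,e_j\rangle$. Replacing $g$ by $\tilde g$ removes the Taylor polynomial in $\mu$. Therefore
$$L_h=\sum_j\tilde f_j .$$

Let $v(\tau)=\tau/(1+\sqrt{1+\tau^2})$, so that $\tau=2v/(1-v^2)$. Put $g_j(\tau)=\langle X_P(v(\tau))e_j,e_j\rangle$. These functions are tame with a common constant. By Lemma 4,
$$|f_j(\mu)-g_j(\mu/\beta_j)|\le c\,\omega_j^{-n-1}.$$
So $\rho(\mu)=\sum_j\big(f_j(\mu)-g_j(\mu/\beta_j)\big)$ converges and is $O(\langle\mu\rangle^{-1})$. Taking limits of partial sums gives $L_h\equiv\sum_j\tilde g_j(\cdot/\beta_j)+\rho$. In particular $\rho$ is tame, and (8) yields
$$Z_h(s)=\operatorname{Tr}\big(\widehat X(s)b^{-2s}\big)+\mathcal Z\rho(s),\qquad\widehat X=\mathcal Z[X_P\circ v].\tag{15}$$

By Lemma 1, both $\mathcal Z\rho$ and the $\Psi^0$-valued function $\widehat X$ are holomorphic for $-\frac12<\operatorname{Re}s<N$. Moreover $\mathcal Z\rho(s)=-s\rho(0)+O(s^2)$. For $0<\operatorname{Re}s<1$,
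$$\widehat X(s)=\frac{2s\sin\pi s}\pi\int_0^\infty\tau^{-2s-1}\big(X_P(v(\tau))-X_P(0)\big)d\tau=\frac{\sin\pi s}\pi\int_0^1\Big(\frac{1-v^2}{2v}\Big)^{2s}X_P'(v)\,dv .$$
The last integral also converges near $s=0$. Hence
$$\widehat X(s)=s\big(X_P(1)-X_P(0)\big)+2s^2\int_0^1\log\frac{1-v^2}{2v}\,X_P'(v)\,dv+O(s^3).$$

Since $f_j(0)=0$, we have $g_j(0)=O(\beta_j^{-n-1})$. So $\operatorname{Tr}(X_P(0)b^{-2s})$ is regular at $0$, with value $-\rho(0)$. Its contribution to (15) cancels that of $\mathcal Z\rho$ up to $O(s^2)$. By (F4), what remains is
$$Z_h(s)=\tfrac12\operatorname{res}X_P(1)+s\big(\operatorname{Tr}_bX_P(1)+a(P)\big)+O(s^2).$$
Now use $X_P(1)=-\log S_P'$ and Lemma 3. This proves Theorem A. ∎

## 6. Non-smooth boundary conditions

### Proof of Theorem B(1), and of (1)⇒(2) in Theorem C

Take $p=p_n$ in general, and $p=2$ in the product case. By (5), $h\in\mathfrak S_p\subset\mathfrak S_2$. By Lemma 2, $R(\mu)$ is bounded in the dual class $\mathfrak S_{p'}$.

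Apply (10) to $h_k$ and note that $\operatorname{Tr}(ih_kr)$ is purely imaginary. Since $h_k\to h$ in $\mathfrak S_p$, we obtain
$$L_h\equiv f:=\log|{\det}_2(1-hQ)|^2-2\operatorname{Re}\operatorname{Tr}(hR),\qquad f(0)=0.$$
As $\mu\to\infty$, we have $hQ\to ih$ in $\mathfrak S_2$. Also $\operatorname{Tr}(hR)\to0$. Indeed, this holds for finite-rank $h$ because $\|R\|\to0$, and it extends to $\mathfrak S_p$ by the uniform bound in $\mathfrak S_{p'}$. Hence
$$f(\mu)\to\log|{\det}_2(1-ih)|^2=\log\det(1+h^2)=-\log\det S_P'.$$
Lemmas 1 and 3 give the comparison formula. ∎

### End of the proof of Theorem C

The implication (2)⇒(3) is trivial. Assume (3). By Lemma 3, $Z_h$ is holomorphic for $\operatorname{Re}s>0$ and is $O(s)$ as $s\downarrow0$. At this point $h$ is only known to be bounded.

We use Landau's theorem twice: a one-sided Mellin transform of a non-negative function is singular at its abscissa of convergence, if that is finite.

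*Step 1: $Z_{-h}$ is holomorphic for $\operatorname{Re}s>0$.* By Lemma 2,
$$\varepsilon_h(\mu)=\log\big|\det\big(1-(1-ihr)^{-1}hR\big)\big|^2$$
is defined and is $O(1/\mu)$ at infinity. It is finite because $1-hQ$ is invertible. Since $R$ is trace class, $\varepsilon_{h_k}\to\varepsilon_h$ pointwise. By (10),
$$L_{h_k}\equiv\operatorname{Tr}\log\big(1+(r^{1/2}h_kr^{1/2})^2\big)+\varepsilon_{h_k}.\tag{16}$$
The first term on the right is even in $h_k$. Therefore $L_h-L_{-h}\equiv\varepsilon_h-\varepsilon_{-h}$, and Lemma 1 applies.

*Step 2: $h_\mu$ is Hilbert–Schmidt.* We use an elementary form of the positivity of Koplienko's spectral shift function [Ko]. Put $H=KhK^*$ and $w_t(x)=\max(|x|-t,0)$. For $t>0$ let
$$\eta(t)=\operatorname{Tr}\big(w_t(A+H)+w_t(A-H)-2w_t(A)\big).$$
This function is locally bounded and vanishes for large $t$.

Compute the trace in an orthonormal eigenbasis $\phi_i$ of $A$. Since $w_t$ is convex, Jensen's inequality shows that every diagonal entry is non-negative. Since $\int_0^\infty w_t(x)\,dt=x^2/2$, the $i$-th entry has integral $\|H\phi_i\|^2$. Thus
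$$\eta\ge0,\qquad\int_0^\infty\eta(t)\,dt=\|H\|_2^2\in[0,\infty].$$
For large $\operatorname{Re}s$,
$$Z_h(s)+Z_{-h}(s)=2s(2s-1)\int_0^\infty t^{2s-2}\eta(t)\,dt .$$
By Step 1 and Landau's theorem, this integral converges for $s>\frac12$. Taking $s=1$ shows that $H\in\mathfrak S_2$.

By (F1), $\|b^{-1/2}x\|\le c\|Kx\|$ for $x\in\Lambda$. So $b^{-1/2}|_\Lambda$ is a bounded operator times $K$, and $b^{-1/2}hb^{-1/2}\in\mathfrak S_2$. Since $r\le\mu/(2b)$, we get $h_\mu\in\mathfrak S_2$.

*Step 3: $h$ is Hilbert–Schmidt.* We may now let $k\to\infty$ in (16). This gives $L_h\equiv f+\varepsilon_h$, where $f(\mu)=\operatorname{Tr}\log(1+h_\mu^2)$. Since $\|h_\mu\|\le\|h\|$,
$$f(\mu)\asymp\|h_\mu\|_2^2=\sum_{i,j}v(\mu/\beta_i)\,v(\mu/\beta_j)\,|\langle he_i,e_j\rangle|^2 .$$
The right side increases to $\|h\|_2^2$. It is $o(\mu^2)$ at infinity, by Step 2 and dominated convergence.

So $I(s)=\int_1^\infty\mu^{-2s-1}f(\mu)\,d\mu$ converges for $\operatorname{Re}s>1$, and $(s-1)I(s)\to0$ as $s\downarrow1$. By (7) and our hypothesis, $\sin(\pi s)I(s)$ extends holomorphically to $\operatorname{Re}s>0$. The only possible singularity of $I$ there is a simple pole at $1$, and its residue is zero. By Landau's theorem, $I(s)$ converges for all $s>0$.

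Finally, (7) and $Z_h(s)=O(s)$ show that $sI(s)$ is bounded as $s\downarrow0$. This is impossible if $f(\mu)\to\infty$. Hence $h\in\mathfrak S_2$, and (5) finishes the proof. ∎

## 7. Computing the local term

At $t=0$ we have $U_0=(1-ivG)C$, which commutes with $b$, and $U_1(0)=-Gq_1$. Multiply the equation for $U_1$ in (13) on the left by $C(iv-G)$. By (11), this replaces $\partial_y+1+\Sigma$ by $\partial_y+2$. Solving and setting $y=0$ gives
$$q_1(0,v)=C(iv-G)\Big(\tfrac12W_0-\tfrac\kappa4B^{(1)}b^{-1}\Big)(1-ivG)C.\tag{17}$$
If $\operatorname{res}X_P$ vanishes at $v=0$ and $v=1$, integration by parts gives
$$a(P)=\int_0^1\operatorname{res}X_P(v)\,\frac{dv}{v\kappa}.\tag{18}$$

### Proof of Theorem B(2)

For $n\le2$ and $p>2$, take a product operator and $h\in\mathfrak S_p\setminus\mathfrak S_2$, and apply Theorem C.

Let $n\ge3$. Let $D$ be a product operator plus a real constant $m\ne0$. Take $V=0$ and $h=b^{1-n}C$. Then $P\in\Psi^0$, and $P-C\in\mathfrak S_p$ for all $p>n/(n-1)$. The operator $\log S_P$ has order $2-2n<-n$, so its weighted trace is its trace. By Theorem A, it suffices to show that $a(P)\ne0$.

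In (14), the terms with $k\ne1$ have order less than $-n$. Also $q_1(t,v)-q_1(0,v)\in\Psi^{-1}$, because $h\in\Psi^{-1}$. So only the even part of $q_1(0,v)$ contributes to the residue.

Here $B_u=B-mG$. Thus $B^{(1)}=0$ and $GW_0+W_0G=2m$. By (17),
$$\tfrac12\big(q_1(0,v)+q_1(0,-v)\big)=\tfrac12C(v^2W_0G-GW_0)C=mv^2C+(1+v^2)\,q_1(0,0).$$
Lemma 4 at $\mu=0$ gives $\|q_1(0,0)e_j\|=O(\beta_j^{-1})$. Hence $\operatorname{res}(hq_1(0,0)b^{-1})=0$, and
$$\operatorname{res}X_P(v)=-2m\kappa v^2\operatorname{res}(Cb^{-n}).$$
By (18),
$$a(P)=-m\operatorname{res}(Cb^{-n})=-\frac{m\,\operatorname{rank}E\;\operatorname{vol}(S^*Y)}{2(2\pi)^n}\ne0.\qquad∎$$

### Example: a local condition on the disc

On the unit disc, take $D=-2i\begin{pmatrix}0&\partial_z\\\partial_{\bar z}&0\end{pmatrix}$ with the boundary condition $\phi_2=ie^{i\vartheta}\phi_1$.

Separation of variables gives $C=\Pi_<$, $B_u=B/(1+u)$, $V=0$, $h^2=C$ and $[b,h]=0$. The eigenvalues of $b|_\Lambda$ are $\frac12,\frac32,\dots$, each twice. Hence $\operatorname{res}C=\operatorname{Tr}_bC=0$ and $\operatorname{res}(Cb^{-1})=2$. From (13) and (17), $q_1(t,v)=-\frac i2v\kappa(1-itvh)^{-2}$. Therefore
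$$X_P(v)=\log(1+v^2)\,C-\frac{v^2\kappa^2}{1+v^2}\,Cb^{-1},\qquad a(P)=\log2-1 .$$
So $\operatorname{Det}D_P^2/\operatorname{Det}D_{\Pi_<}^2=e/2$. The whole ratio comes from the local term.

## 8. Two consequences

Put $\Lambda_0=\Pi_0(\Lambda\cap\ker\Pi_<)$. Let $\sigma_M$ be the unitary involution of $\ker B$ whose $+1$-eigenspace is $\Lambda_0$. In the product case, $\Lambda_0$ is the space of limiting values of extended $L^2$-solutions, so $\sigma_M$ is the scattering matrix [L1, §3].

**Corollary D.** *Formula (1) holds without a product structure, whenever $D_{P_{\sigma_1}}$ and $D_{P_{\sigma_2}}$ are invertible.*

*Proof.* Write $P_i=P_{\sigma_i}$ and $\pi_i=\frac12(1-\sigma_i)\Pi_0$. Since $P_1-P_2$ is smoothing, $a(P_1)=a(P_2)$. By Theorem A, the left side of (1) is
$$\exp\operatorname{Tr}(\log S_{P_1}-\log S_{P_2})=\det(S_{P_1}S_{P_2}^{-1}).$$

The maps $\Theta_i=P_i|_\Lambda:\Lambda\to\operatorname{ran}P_i$ are isomorphisms, and $S_{P_i}=\Theta_i^*\Theta_i$. In particular, $\pi_i:\Lambda_0\to\operatorname{ran}\pi_i$ is an isomorphism. With respect to the decompositions $\operatorname{ran}P_i=\operatorname{ran}\Pi_<\oplus\operatorname{ran}\pi_i$, the operator $\Theta_1\Theta_2^{-1}$ is triangular. Its diagonal blocks are $1$ and $(\pi_1|_{\Lambda_0})(\pi_2|_{\Lambda_0})^{-1}$. So the ratio equals
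$$|\det\pi_1|_{\Lambda_0}|^2\big/|\det\pi_2|_{\Lambda_0}|^2,$$
with determinants taken in orthonormal bases.

For $x,x'\in\Lambda\cap\ker\Pi_<$ we have $0=\langle Gx,x'\rangle=\langle G\Pi_0x,\Pi_0x'\rangle$. Also $\dim\Lambda_0=l:=\frac12\dim\ker B$. Hence $\ker B=\Lambda_0\oplus G\Lambda_0$ orthogonally, and $\sigma_M-\sigma_i$ anticommutes with $G$. This operator is self-adjoint and equals $2\pi_i$ on $\Lambda_0$. It follows that $\det(\sigma_M-\sigma_i)=(-4)^l\,|\det\pi_i|_{\Lambda_0}|^2$. ∎

The second consequence removes the product assumption from the gluing formula of [LP] and [L2]. Let $\widehat D$ be a self-adjoint operator of Dirac type on a closed connected manifold. Let $(M,D)$ be obtained by cutting along a closed two-sided hypersurface $Y_0$. Identify $\mathcal H$ with $L^2(Y_0;E\oplus E)$.

**Corollary E.** *The ratio $\operatorname{Det}'\widehat D^2/\operatorname{Det}D_C^2$ equals the right side of (3) for $P=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}$.*

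*Proof.* Let $\Psi^k$ now denote the classical operators on $E\oplus E$ over $Y_0$. This calculus contains the previous one and satisfies (F4), and $b$ still has scalar principal symbol. So the proof of Theorem A applies unchanged.

The operator $G$ and the principal symbol of $B$ have opposite signs on the two copies of $Y_0$. Hence $GPG^*=1-P$ and $S_P-\frac12C\in\Psi^{-1}$, so $P$ is admissible. The self-adjoint operator $D_P$ extends the self-adjoint operator $\widehat D$, and therefore equals it. ∎
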